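\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ms}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Optimal regularity of stopping boundaries for linear switching diffusions in arbitrary dimension}
\author{Claude}
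\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite-horizon optimal stopping of positive linear switching diffusions. The state may have any number of coordinates, including infinitely many, and neither ellipticity nor H\"ormander's condition is assumed. We prove that the optimal stopping boundary of each regime is of class $C^{2,\gamma}$ for every $\gamma<1$, and we show by an explicit example that it need not be $C^3$. Without observed switching, the boundary is $C^\infty$. All estimates are independent of the number of coordinates. The results apply to Bayesian quickest detection of a drift that is driven by a hidden Markov process, or whose value has a continuous prior.
\end{abstract}

\noindent{\bf Keywords.} Optimal stopping, switching diffusions, free-boundary regularity, infinite-dimensional obstacle problem, quickest detection.

\noindent{\bf MSC 2020 Codes.} Primary: 60G40, 35R35. Secondary: 35R15, 60G35, 62L15.

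\section{Introduction}

Let $\alpha$ be a Markov chain on a finite set $M$ with generator $Q=(q_{\iota\jmath})$, and let $W$ be an independent $m$-dimensional Brownian motion. Let $(E,\mathcal E,\pi)$ be a probability space, whose points label the coordinates of the state. We consider the linear switching system
\begin{equation}\label{SDE}
dX_t(z)=\Big(a_{\alpha_t}(z)+\beta_{\alpha_t}(z)X_t(z)+\int_E k_{\alpha_t}(z,z')X_t(z')\,\pi(dz')\Big)dt+X_t(z)\,\sigma_{\alpha_t}(z)\cdot dW_t
\end{equation}
for $z\in E$, where $a$ and $k$ are non-negative. If $E$ has $n$ points, this is a system of $n$ equations driven by $m$ Brownian motions. If $E$ is infinite, it is an equation of Zakai type. Our subject is the optimal stopping problem
\begin{equation}\label{OSP}
V(\iota,x)=\inf_\tau\EE_{\iota,x}\int_0^\tau e^{-\Lambda_t}H_{\alpha_t}(X_t)\,dt,\qquad \Lambda_t=\int_0^t\lambda_{\alpha_s}\,ds,
\end{equation}
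with an increasing concave running cost $H$.

Ernst and Mei \cite{EM} studied \eqref{OSP} with two coordinates, two regimes and one Brownian motion per coordinate. They showed that one should stop on reaching a convex continuous curve, which depends on the regime, and that $V$ has a locally Lipschitz gradient. Their motivation, shared with \cite{EP,EMP}, was to solve Bayesian quickest detection problems exactly. The sufficient statistics of such problems satisfy \eqref{SDE}, with $E$ the set of possible post-change states and $m$ the number of observed channels. Thus $E$ is typically large or infinite while $m$ is small. The exact solution is a hypersurface in the state space, and three questions arise. Is it smooth? What does switching do to its smoothness? Does it deteriorate as $E$ grows?

For a single elliptic operator, smoothness of free boundaries is classical \cite{C77,C98,KN}; see \cite{LS} for multi-asset options. Probabilistic methods give global $C^1$ regularity of the value \cite{DP}, Lipschitz boundaries \cite{DS}, and $C^1$ boundaries in one space dimension \cite{DL}. For degenerate noise the usual tool is H\"ormander's condition, which is studied for detection problems in \cite{EMP,BW}. Free-boundary regularity for hypoelliptic Kolmogorov operators is recent. Bowman \cite{Bow} obtained the first result, Nystr\"om \cite{Ny} proved intrinsic $C^{1,\gamma}$ regularity near regular points, and Jeon, Kim and Oh \cite{JKO} treat Euclidean regularity under a cone condition. These three papers concern one hypoelliptic equation in finite dimension. In infinite dimension, the results we know of concern the value function rather than the boundary \cite{ST,FFRR}. We know of no earlier theorem giving a smooth stopping boundary in that setting.

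This paper answers the three questions (Theorem \ref{main}). The only non-degeneracy we require of the noise is that, in each regime, the vectors $\sigma_\iota(z)$ lie uniformly in an open half-space.
\begin{itemize}
\item In every regime the boundary is of class $C^{2,\gamma}$ for all $\gamma<1$. This is optimal on the H\"older scale, up to the endpoint: the third derivative can jump where the boundaries of two regimes cross.
\item If there is no observed switching, the boundary is $C^\infty$. Hidden switching, which enters through the kernel $k$, causes no loss.
\item The bounds do not depend on $(E,\mathcal E,\pi)$.
\end{itemize}

No local argument can prove this. Indeed, $(r-g(y))_+^2$ solves the degenerate obstacle problem $\frac12u_{rr}=\one_{\{u>0\}}$ for every function $g$. Our proof alternates a local step with a global one. Along the $m$ directions of the noise, the value solves a classical obstacle problem and gains one derivative. Interpolating this gain and integrating from the boundary, where the value and its gradient vanish, gives a fractional gain in all directions at the boundary. The flow of \eqref{SDE} then carries this gain into the continuation region. It does so without loss, because it maps segments to segments and, being positive, barely stretches them. With switching, a segment can also jump across the boundary of another regime. A cancellation in this term allows the iteration to reach the optimal exponent.

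Several ingredients are borrowed. We use the transformation of Doss and Sussmann \cite{Doss,Suss}. That positive maps do not expand order norms goes back to Birkhoff and Thompson \cite{Th}, and it is standard in filter stability \cite{AZ}. Estimating a value function along the flow is a method of Krylov \cite{Kr}. The interpolation is of the kind used for anisotropic H\"older spaces \cite{Ni}.

Section \ref{s2} contains the assumptions and the estimates on the flow. Section \ref{s3} describes the stopping boundary and proves that $V$ is $C^{1,1}$. Section \ref{s4} treats the free-boundary problem along the noise. Section \ref{s5} proves the main theorem and gives the example. Section \ref{s6} applies the theorem to quickest detection.

\section{Preliminaries}\label{s2}

Let $\B=L^\infty(\pi)$, $\ms x=\int x\,d\pi$ and $(K_\iota x)(z)=\int k_\iota(z,z')x(z')\pi(dz')$. We call $\ms x$ the mass of $x$. Inequalities in $\B$ are pointwise. The state space is the open cone $\X=\{x\in\B:\operatorname{ess\,inf}x>0\}$. The infimum in \eqref{OSP} is over stopping times of the filtration $(\mathcal F_t)$ of $(\alpha,W)$, with values in $[0,\infty]$. The following assumptions hold throughout, with a constant $\kappa\ge1$.

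\begin{assumption}\label{A1}
There is $\varpi\in\{0,1\}$ such that, for each $\iota\in M$,
\[
\varpi/\kappa\le a_\iota\le\varpi\kappa,\qquad 0\le k_\iota\le\varpi\kappa,\qquad |\beta_\iota|,\,|\sigma_\iota|,\,|q_{\iota\iota}|\le\kappa,\qquad 1/\kappa\le\lambda_\iota\le\kappa .
\]
\end{assumption}

\begin{assumption}\label{A2}
For each $\iota\in M$ there is a unit vector $\nu_\iota\in\R^m$ with $\nu_\iota\cdot\sigma_\iota\ge1/\kappa$.
\end{assumption}

\begin{assumption}\label{A3}
Each $H_\iota$ is concave and continuous on $\{x\ge0\}$ and smooth on $\X$, with $-\kappa\le H_\iota(0)\le-1/\kappa$. For $e\ge0$ we have $\ms e/\kappa\le DH_\iota(x)[e]\le\kappa\ms e$. For $j\ge2$ and all $e$ we have $|D^jH_\iota(x)[e,\dots,e]|\le\kappa_j\ms{|e|}^j$.
\end{assumption}

For finite $E$, Assumption \ref{A1} says that $a>0$ and $k\ge0$, or that $a=0$ and $k=0$. Assumption \ref{A2} holds for the diagonal noise of \cite{EM}, and also for a single Brownian motion when all volatilities have the same sign. The main example for Assumption \ref{A3} is an affine cost.

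We write $f\lesssim g$ or $f=O(g)$ when $|f|\le C_0g$, where $C_0$ depends only on $m$, $|M|$, $\kappa$, finitely many $\kappa_j$, and the exponents and integers under discussion. The letter $c$, and the words ``bounded'' and ``small'', have the same dependence. No constant depends on $E$.

\subsection{Local norms and finite differences}

For $x\in\X$ and $e\in\B$, let
\[
|e|_x=\operatorname{ess\,sup}\frac{|e|}{\varpi+x}.
\]
The norms at $x$ and $y$ agree within a factor $2$ if $|y-x|_x\le1/2$. Derivatives at $x$ are always measured in $|\cdot|_x$. For $\xi\in\R^m$ put
\[
T^\iota_\xi x=e^{\xi\cdot\sigma_\iota}x,\qquad B_\iota x=(\beta_\iota-\tfrac12|\sigma_\iota|^2)x+K_\iota x,\qquad b_\iota(x)=a_\iota+B_\iota x .
\]
On sets of bounded mass we have $\ms{|e|}+|B_\iota e|_x\lesssim|e|_x$ and $|b_\iota(x)|_x\lesssim1$. All derivatives of $(\xi,x)\mapsto T^\iota_\xi x$ are bounded for bounded $\xi$.

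Let $s=j+\gamma$, with $j\ge0$ an integer and $0<\gamma\le1$, and let $\Omega\subset\X$ be open. We write $v\in\Lip^s(\Omega)$ if the Fr\'echet derivatives of $v$ of order at most $j$ exist and are bounded, and
\[
|D^jv(y)-D^jv(x)|_x\lesssim|y-x|_x^\gamma\qquad\text{for }x,y\in\Omega\text{ with }|y-x|_x\text{ small}.
\]
Thus $\Lip^2$ means $C^{1,1}$. We recognize these classes through the differences
\[
\delta_e^Nv(x)=\sum_{i=0}^N(-1)^{N-i}\binom Ni v(x+ie).
\]
For $0<\eps\le1/4$ define the truncated cone
\[
\K_\eps(x)=\big\{x+t(\eps\varpi-x+f):\ 0<t<\eps,\ |f|_x<\eps/2\big\}\subset\X .
\]

\begin{lemma}\label{march}
Let $\Omega\subset\Omega'\subset\X$ be open, with $\K_\eps(x)\subset\Omega'$ for all $x\in\Omega$. Let $v$ be continuous and bounded on $\Omega'$, and let $s\in(0,N)$ not be an integer. If $\delta^N_ev(x)=O(|e|_x^s)$ for all short segments $[x,x+Ne]\subset\Omega'$, then $v\in\Lip^s(\Omega)$, with bounds that also depend on $\eps$.
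\end{lemma}

\begin{proof}
The set $\K_\eps(x)$ is convex, has diameter at most $1$ in $|\cdot|_x$, and contains a ball of radius $\eps^2/4$. Intersect it with an affine subspace of dimension at most $s+3$ through the centre of that ball. After a linear change of variables, the section is a Euclidean convex body of bounded eccentricity. On such a body, Marchaud's theorem \cite{JS} bounds the $C^s$ norm of $v$ by $\sup|v|+\sup|\delta^N_ev|/|e|^s$. Comparing a derivative of order $j<s$ at two points involves only these points and $j$ directions. Hence $v\in\Lip^s(\K_\eps(x))$.

Every point of $\Omega$ lies in $\K_\eps(x')$ for some $x'\in\Omega$. If $x,y\in\Omega$ are close and $t=8|y-x|_x/\eps$, then $x+t(\eps\varpi-x)$ lies in $\K_\eps(x)\cap\K_\eps(y)$. We compare the derivatives at $x$ and $y$ through this point.
\end{proof}

\subsection{The flow}

Let $W^\iota_t=\int_0^t\one_{\{\alpha_s=\iota\}}dW_s$ and $\Xi_t=\sum_\iota\sigma_\iota\cdot W_t^\iota$. The solution of \eqref{SDE} is
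\begin{equation}\label{DS}
X_t=e^{\Xi_t}Y_t,\qquad \dot Y_t=e^{-\Xi_t}\,b_{\alpha_t}(e^{\Xi_t}Y_t),\qquad Y_0=x,
\end{equation}
where the second equation is a linear ordinary differential equation in $\B$. The process $X$ is continuous in norm, stays in $\X$, and lives in a separable subspace. The solution started at $x+e$ is $X_t+J_te$, where $J_t$ is a positive linear map and $J_tx\le X_t$. We write $e_t=J_te$.

Let $\zeta_0$ and $\zeta_1$ be the first times at which $\Sigma_t=t+\sum_\iota|W_t^\iota|$ reaches $1/2$ and $1$.

\begin{lemma}\label{flow}
For $x\in\X$ and $e\in\B$, the following hold.
\begin{enumerate}
\item[\rm(1)] $J_tx\ge cx$ for $t\le\zeta_1$, and $|e_t|_{X_t}\lesssim(1+\zeta_1^{-1}\one_{\{t>\zeta_1\}})|e|_x$ for all $t\ge0$.
\item[\rm(2)] $\PP(\sup_t|e_t|_{X_t}\ge r|e|_x)\lesssim e^{-cr}$ for $r>0$ and $e\neq0$.
\item[\rm(3)] $\EE[\zeta_1^{-1};\tau>\zeta_1]\lesssim\EE[\tau\wedge\zeta_1]$ for every stopping time $\tau$.
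\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,\zeta_1]$ we have $|\Xi|\le\kappa$, so \eqref{DS} gives $J_tx\ge cx$, $J_t1\lesssim1$ and $X_{\zeta_1}\ge c\varpi\zeta_1$. By positivity, $|e_t|\le|e|_x(\varpi J_t1+X_t)$. At time $\zeta_1$ we have $\varpi J_{\zeta_1}1\lesssim X_{\zeta_1}/\zeta_1$, and positivity preserves this inequality at all later times. This proves (1).

The Gaussian tail bound gives $\PP(\zeta_1-\zeta_0\le t\,|\,\mathcal F_{\zeta_0})\lesssim e^{-c/t}$, which implies (2). It also gives
\[
\EE[\zeta_1^{-1};\tau>\zeta_1]\le\EE[(\zeta_1-\zeta_0)^{-1};\tau>\zeta_0]\lesssim\PP(\tau>\zeta_0)\le4\EE\,\Sigma^2_{\tau\wedge\zeta_0}\lesssim\EE[\tau\wedge\zeta_0].\qedhere
\]
\end{proof}

We record two further consequences of \eqref{DS}. Let $X^\iota$ be the solution with $\alpha$ frozen at $\iota$. If $\ms x\lesssim1$, $t\le1$ and $\sup_{s\le t}|W_s|\le r\le1$, then
\begin{equation}\label{expand}
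\big|X^\iota_t-T^\iota_{W_t}x-t\,b_\iota(x)\big|_x\lesssim t(t+r).
\end{equation}
Next, let $\Phi_\iota(x,e)$, $\iota\in M$, be bounded Lipschitz functions. Suppose that $\xi\mapsto\Phi_\iota(T^\iota_\xi x,T^\iota_\xi e)$ is $C^2$, with derivatives continuous in $(x,e)$, and let $\Delta^\iota\Phi_\iota(x,e)$ be its Laplacian at $\xi=0$. Let $\Theta(x,e)$ bound the local Lipschitz constant of $\Phi_\iota$ in the direction $(b_\iota(x),B_\iota e)$. Since $Y$ has finite variation, It\^o's formula in the variable $\xi$, applied between the jumps of $\alpha$, gives
\begin{equation}\label{dynkin}
\Big|\EE\int_0^\tau e^{-\Lambda_t}\Delta^{\alpha_t}\Phi_{\alpha_t}(X_t,e_t)\,dt\Big|\lesssim\sup|\Phi|+\EE\int_0^\tau e^{-\Lambda_t}\Theta(X_t,e_t)\,dt .
\end{equation}
The terms coming from discounting and from the jumps are absorbed in $\sup|\Phi|$.

\section{The optimal stopping boundary}\label{s3}

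Put $u_\iota=-V(\iota,\cdot)$. Then $0\le u_\iota\le\kappa^2$. Because the flow is affine and positive, $u_\iota$ is convex and non-increasing, and hence continuous on $\X$. The continuation region, stopping region and boundary of regime $\iota$ are
\[
C_\iota=\{x\in\X:u_\iota(x)>0\},\qquad D_\iota=\X\setminus C_\iota,\qquad \Gamma_\iota=\X\cap\partial C_\iota .
\]

\begin{lemma}\label{mass}
With $A=18\kappa^5$, we have $\{\ms x\ge A\}\subset D_\iota\subset\{\ms x\ge\kappa^{-2}\}$.
\end{lemma}

\begin{proof}
If $\ms x<\kappa^{-2}$, then $H_\iota(x)<0$, and waiting a short time is profitable.

For the other inclusion, note that $S_t=\ms{X_t}$ has drift at least $-\kappa S_t$ and volatility at most $\kappa S_t$. Let $v(S)=4\kappa^2A^{-2}(A-S)_+^2$. While $S_t\ge A/2$, the drift of $v(S_t)$ is at most $8\kappa^4\le H_{\alpha_t}(X_t)$. Once $S_t$ reaches $A/2$, the remaining gain is at most $\kappa^2=v(A/2)$. By It\^o's formula, $u_\iota(x)\le v(\ms x)$ whenever $\ms x\ge A/2$.
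\end{proof}

We may therefore stop as soon as the mass exceeds any fixed level above $A$, and until then the gain is bounded and continuous. The general theory \cite{PS} now applies. The time $\tau_D=\inf\{t\ge0:X_t\in D_{\alpha_t}\}$ is optimal. The process
\begin{equation}\label{snell}
e^{-\Lambda_t}u_{\alpha_t}(X_t)-\int_0^te^{-\Lambda_s}H_{\alpha_s}(X_s)\,ds
\end{equation}
is a supermartingale while the mass stays bounded, and a martingale up to $\tau_D$. Set
\[
F_\iota=H_\iota-\sum_{\jmath\ne\iota}q_{\iota\jmath}u_\jmath,\qquad \bar\lambda_\iota=\lambda_\iota-q_{\iota\iota}.
\]
Conditioning on the first jump of $\alpha$ gives
\begin{equation}\label{dpp}
u_\iota(x)\ge\EE\Big[e^{-\bar\lambda_\iota\tau}u_\iota(X^\iota_\tau)-\int_0^\tau e^{-\bar\lambda_\iota t}F_\iota(X^\iota_t)\,dt\Big]
\end{equation}
for stopping times $\tau\le1$ of $W$ before which $|W|\le1$. Equality holds if $X^\iota$ stays in $C_\iota$ before $\tau$.

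\subsection{Properties of the stopping and continuation regions}

Each $D_\iota$ is convex and contains every point lying above one of its points. Define $G_\iota(x)>0$ and $\rho_\iota(x)\in\R$ by
\[
x/G_\iota(x)\in\Gamma_\iota,\qquad T^\iota_{\rho_\iota(x)\nu_\iota}x\in\Gamma_\iota .
\]
More precisely, $G_\iota(x)$ is the largest $t$ with $x/t\in D_\iota$, and $\rho_\iota(x)$ is the smallest $r$ with $T^\iota_{r\nu_\iota}x\in D_\iota$. The function $G_\iota$ is concave, increasing and homogeneous of degree one, and $\rho_\iota$ is decreasing. We have
\[
C_\iota=\{G_\iota<1\}=\{\rho_\iota>0\},\qquad \kappa^{-1}|\rho_\iota|\le|\log G_\iota|\le\kappa|\rho_\iota|,\qquad \rho_\iota(T^\iota_{r\nu_\iota}x)=\rho_\iota(x)-r.
\]

\begin{proposition}\label{lip}
The function $u_\iota$ is Lipschitz on $\X$. The function $G_\iota$ is Lipschitz on sets of bounded mass, and $\rho_\iota$ is Lipschitz on sets where it is bounded. For a small $\eps$, we have $\K_\eps(x)\subset C_\iota$ for all $x\in C_\iota$.
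\end{proposition}

\begin{proof}
Fix $x\in C_\iota$, let $\tau=\tau_D$ for the process started at $(\iota,x)$, and put
\[
L(e)=\EE\int_0^\tau e^{-\Lambda_t}DH_{\alpha_t}(X_t)[e_t]\,dt .
\]
Using $\tau$ from another starting point $y$, and the concavity of $H$, we obtain $u_\iota(y)\ge u_\iota(x)-L(y-x)$. The mass is at most $A$ before $\tau$, so Lemma \ref{flow} gives
\[
|L(e)|\lesssim|e|_x\,\EE[\tau\wedge\zeta_1],\qquad L(x)\ge c\ms x\,\EE[\tau\wedge\zeta_1]>0 .
\]
Thus $u_\iota$ is Lipschitz. Moreover $L(y)\ge L(x)$ on $D_\iota$, so $G_\iota\le L/L(x)$ on $\X$. Given $y\in\X$, take $x=ty/G_\iota(y)$ and let $t\uparrow1$. This yields
\[
G_\iota(y+e)-G_\iota(y)\le C_0|e|_{y/G_\iota(y)} ,
\]
which proves the claim for $G_\iota$. The claim for $\rho_\iota$ follows, since $r\mapsto\log G_\iota(T^\iota_{r\nu_\iota}x)$ increases at rate at least $1/\kappa$. Finally, if $x\in C_\iota$, then at the point of $\K_\eps(x)$ with parameter $t$ we have $G_\iota\le(1-t)G_\iota(x)+O(t\eps)<1$.
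\end{proof}

\begin{lemma}\label{occ}
For every $\jmath\in M$, $r>0$ and starting point,
\[
\EE\int_0^\infty e^{-\Lambda_t}\one_{\{|\rho_\jmath(X_t)|\le r\}}\,dt\lesssim r .
\]
\end{lemma}

\begin{proof}
It suffices to treat small $r$ and the set $\{|G_\jmath-1|\le r\}$. Fix $\iota$ and $x$, and let $g(\xi)=G_\jmath(T^\iota_\xi x)$. Concavity, monotonicity and homogeneity give
\[
g(\xi+\xi')+g(\xi-\xi')\le2\cosh(\kappa|\xi'|)\,g(\xi),\qquad \nu_\iota\cdot\nabla g\ge g/\kappa\quad\text{a.e.}
\]
Choose a concave $C^2$ function $\phi$ with $\phi(0)=0$ and $0\le\phi'\le1$. We require that $\phi'=0$ on $[1+2r,\infty)$, that $\phi''$ is supported in $[1-2r,1+2r]$, and that $\phi''\le-1/(8r)$ on $[1-r,1+r]$. Then $\Delta\phi(g)\le C_0+c\,\phi''(g)$ in the sense of distributions.

Apply \eqref{dynkin} to mollifications of $\phi(G_\jmath)$ along $T^\iota_\xi$, for which $\Theta\lesssim1$. Removing the mollification gives $\EE\int_0^\infty e^{-\Lambda_t}|\phi''(G_\jmath(X_t))|\,dt\lesssim1$.
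\end{proof}

\subsection{First regularity of the value function}

The flow maps the segment $[x,x+Ne]$ to $I_t=[X_t,X_t+Ne_t]$. Let $\tau$ be a stopping time such that $I_t\subset C_{\alpha_t}$ for $t<\tau$. Apply the martingale property of \eqref{snell} to the $N+1$ starting points $x+ie$. The differences of $H$ are $O(|e_t|_{X_t}^N)$, so Lemma \ref{flow}(2) gives
\begin{equation}\label{transport}
\delta^N_eu_\iota(x)=\EE\big[e^{-\Lambda_\tau}\delta^N_{e_\tau}u_{\alpha_\tau}(X_\tau);\ \tau<\infty\big]+O(|e|_x^N).
\end{equation}
This identity replaces interior regularity theory in all that follows.

\begin{proposition}\label{c11}
For each $\iota\in M$, we have $u_\iota\lesssim(1-G_\iota)_+^2$ and $u_\iota\in\Lip^2(\X)$. In particular, $Du_\iota=0$ on $D_\iota$.
\end{proposition}

\begin{proof}
Let $x\in\Gamma_\iota$, and let $\tau$ be the exit time of $W$ from the ball of small radius $r$, truncated at $1$. By \eqref{dpp}, \eqref{expand} and Proposition \ref{lip}, $\EE\,u_\iota(T^\iota_{W_\tau}x)\lesssim r^2$. With probability at least $c$, the point $W_\tau$ lies in a spherical cap around $-r\nu_\iota$ on which $W_\tau\cdot\sigma_\iota\le-r/(2\kappa)$. By monotonicity, $u_\iota(e^{-r/(2\kappa)}x)\lesssim r^2$. This proves the first claim.

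Now take $N=2$ in \eqref{transport}, and let $\tau$ be the first time that $I_t$ meets $D_{\alpha_t}$ or $|e_t|_{X_t}\ge1/4$. If $I_\tau$ meets $D_{\alpha_\tau}$ and $|e_\tau|_{X_\tau}<1/4$, the first claim gives $u_{\alpha_\tau}\lesssim|e_\tau|^2_{X_\tau}$ on $I_\tau$. In the other case the same bound holds because $u$ is bounded. Hence $0\le\delta^2_eu_\iota(x)\lesssim|e|_x^2$, by convexity and Lemma \ref{flow}(2). On each finite-dimensional section, the Hessian is therefore a non-negative form bounded by a multiple of $|\cdot|_x^2$. The Cauchy--Schwarz inequality bounds its mixed values.
\end{proof}

\begin{lemma}\label{nondeg}
We have $F_\iota\ge c$ on $\Gamma_\iota$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_\iota$ and $p=DF_\iota(x)[\sigma_\iota x]\in\R^m$. Each $u_\jmath$ is non-increasing, so $p\cdot\nu_\iota\ge DH_\iota(x)[x]/\kappa\ge c$. Let $\tau$ be the exit time of $W$ from the ball of radius $r$ centred at $-rp/(2|p|)$. Solving the two Poisson equations in this ball gives
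\[
\EE\tau=\frac{3r^2}{4m},\qquad \EE\int_0^\tau p\cdot W_t\,dt=-\frac{3|p|r^3}{4m(m+2)} .
\]
By \eqref{expand}, $F_\iota(X^\iota_t)=F_\iota(x)+p\cdot W_t+O(r^2+t)$ for $t\le\tau\wedge1$. Since $u_\iota(x)=0\le u_\iota$, inequality \eqref{dpp} at $\tau\wedge1$ gives $F_\iota(x)\ge|p|r/(m+2)-O(r^2)$. Fix $r$ small.
\end{proof}

\section{The free-boundary problem along the noise}\label{s4}

We use the following form of the regularity theory for the classical obstacle problem. Part (1) is due to Caffarelli \cite{C77,C98}; see \cite{Bl,Mo} for variable right-hand sides. Part (2) is the theorem of Kinderlehrer and Nirenberg \cite{KN}, with the bounds supplied by the Schauder estimates in its proof.

\begin{theorem}\label{classical}
Let $U\ge0$ solve $\frac12\Delta U=f\one_{\{U>0\}}$ in the unit ball of $\R^m$, with $0\in\partial\{U>0\}$. Suppose that $U\le\kappa'$, $f\ge1/\kappa'$ and $\|f\|_{C^{0,1}}\le\kappa'$. Suppose also that $U$ is non-increasing in all directions within an angle $1/\kappa'$ of a unit vector $\nu$. There are $r_0>0$ and $\gamma_0\in(0,1)$, depending only on $m$ and $\kappa'$, with the following properties.
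\begin{enumerate}
\item[\rm(1)] In the ball of radius $2r_0$, the free boundary is a $C^{1,\gamma_0}$ graph in the direction $\nu$, and $U$ is $C^{2,\gamma_0}$ on the closure of $\{U>0\}$. The bounds depend only on $m$ and $\kappa'$.
\item[\rm(2)] Let $\gamma>1$ not be an integer, and let $f$ be $C^\gamma$ on the closure of $\{U>0\}$. Then $U$ is $C^{\gamma+2}$ on that closure within the ball of radius $r_0$. The bound depends only on $m$, $\kappa'$, $\gamma$ and the $C^\gamma$ norm of $f$.
\end{enumerate}
\end{theorem}

Fix $\iota$ and $x\in\Gamma_\iota$, and consider the function of $m$ variables $U(\xi)=u_\iota(T^\iota_\xi x)$.

\begin{lemma}\label{slice}
Almost everywhere,
\begin{equation}\label{sliceeq}
\tfrac12\Delta U=f\one_{\{U>0\}},\qquad f(\xi)=\big(F_\iota+\bar\lambda_\iota u_\iota-Du_\iota[b_\iota]\big)(T^\iota_\xi x).
\end{equation}
After a fixed rescaling, $U$ satisfies the hypotheses of Theorem \ref{classical} with $\nu=\nu_\iota$ and $\kappa'\lesssim1$.
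\end{lemma}

\begin{proof}
By Proposition \ref{c11}, $U$ is $C^{1,1}$ and $f$ is Lipschitz. In particular, $\Delta U=0$ a.e.\ on $\{U=0\}$. Suppose $U(\xi)>0$. Use equality in \eqref{dpp}, starting from $T^\iota_\xi x$, with $\tau$ the exit time of $W$ from a ball of small radius $r$, truncated at $r$. By \eqref{expand}, the mean of $U$ over the sphere of radius $r$ about $\xi$ is $U(\xi)+r^2f(\xi)/m+O(r^3)$. This gives \eqref{sliceeq} at every point where $U$ is twice differentiable.

Lemma \ref{nondeg} gives $f(0)=F_\iota(x)\ge c$. Finally, $U$ is non-increasing in each direction $\xi$ with $\xi\cdot\sigma_\iota\ge0$, and these directions include a fixed cone around $\nu_\iota$.
\end{proof}

Let $s_\infty=\infty$ if $Q=0$, and $s_\infty=4$ otherwise. For $2\le s<s_\infty$ we consider the induction hypothesis
\begin{equation}\label{hyp}
u_\jmath\in\Lip^s(C_\jmath)\qquad\text{for all }\jmath\in M .
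\end{equation}
It holds for $s=2$. If $s=2$, we call $s'=2+\gamma_0$ \emph{admissible}. If $s>2$, we call a non-integer $s'$ admissible when $s<s'<\min(s+1,s_\infty)$.

Assume \eqref{hyp} with $s>2$. On $\{U>0\}$, the terms of $f$ that involve $H_\iota$ and $u_\iota$ belong to $\Lip^{s-1}$. The terms $q_{\iota\jmath}u_\jmath$ with $\jmath\ne\iota$ are $C^{1,1}$. Theorem \ref{classical} therefore gives the following, for $s=2$ as well as for $s>2$ and for every admissible $s'$:
\begin{equation}\label{gain}
U\text{ is bounded in }C^{s'}\text{ on the closure of }\{U>0\}\text{ within a ball of radius }c.
\end{equation}
At the origin, the Hessian of $U$ from the positive side is $2f(0)\,n\otimes n$, where $n$ is the unit normal to the free boundary. The cone of monotonicity gives $|n\cdot\nu_\iota|\ge c$, so $\partial^2_{\nu_\iota}U(0)\ge c$.

The next result converts \eqref{gain} into a gain in every direction of $\B$.

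\begin{proposition}\label{bdry}
Assume \eqref{hyp}, let $s'$ be admissible, and put $s_1=1+s-s/s'>s$. Let $N$ be large enough in terms of $s$ and $s'$. If a short segment $I=[x,x+Ne]\subset\X$ meets $\Gamma_\iota$, then
\begin{equation}\label{bd1}
\delta^N_e\rho_\iota(x)=O(|e|_x^{s_1-1}).
\end{equation}
If in addition $I\subset C_\iota\cup\Gamma_\iota$, then
\begin{equation}\label{bd2}
\delta^N_eu_\iota(x)=O(|e|_x^{s_1}).
\end{equation}
Consequently, $\rho_\iota\in\Lip^{\tilde s}(\{|\rho_\iota|<1\})$ for every $\tilde s<s_1-1$.
\end{proposition}

\begin{proof}
We drop the index $\iota$. Put
\[
h=|e|_x,\qquad \ell=h^{s/s'},\qquad \eps=h^s/\ell=h^{s_1-1}.
\]
Both $h/\ell$ and $\eps/h$ are positive powers of $h$. For $0\le t\le N$ let
\[
\rho(t)=\rho(x+te)=O(h),\qquad U_t(r)=u\big(T_{-r\nu}(x+te)\big).
\]
By \eqref{gain}, $U_t$ is bounded in $C^{s'}([-\rho(t),c])$. At $r=-\rho(t)$ we have $U_t=U_t'=0$ and $U_t''\ge c$.

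Interpolate $U_t$ by a polynomial in $r$ at the nodes $\ell,2\ell,\dots,\lceil s'\rceil\ell$. On $[-\rho(t),\ell]$, the error and its derivatives of order $i\le2$ are $O(\ell^{s'-i})=O(h^s\ell^{-i})$.

Since $T_\xi$ is linear, the value of $U_t$ at a fixed node is the restriction of $u$ to a segment. This segment lies in $C$, and $\rho$ is of order $\ell$ on it. By \eqref{hyp}, the value at the node equals its Taylor polynomial in $t$, of degree less than $s$, up to $O(h^s)$. The coefficient of $t^j$ is $O(\ell^2)$ for $j=0$, $O(h\ell)$ for $j=1$, and $O(h^j)$ for $j\ge2$.

Substitute these Taylor polynomials into the interpolation formula, and write $\hat t=th/\ell$ and $\hat r=r/\ell$. We obtain a polynomial $P(\hat t,\hat r)$, of bounded degree and with bounded coefficients, such that
\begin{equation}\label{poly}
\partial_r^i\big(U_t(r)-\ell^2P(\hat t,r/\ell)\big)=O(h^s\ell^{-i}),\qquad i=0,1,2,\quad -\rho(t)\le r\le\ell .
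\end{equation}
The points $(\hat t,-\rho(t)/\ell)$ lie within $O(h/\ell)$ of the origin. At these points \eqref{poly} gives $P_{\hat r}=O(\eps/\ell)$ and $P_{\hat r\hat r}\ge c/2$. By the implicit function theorem there is a function $R$ on a fixed neighbourhood of $0$, with bounded derivatives of each order, such that
\[
P_{\hat r}(\hat t,R(\hat t))=0,\qquad \rho(t)=-\ell R(\hat t)+O(\eps).
\]
The $N$th difference of $\rho(t)$ is thus $O(\eps+\ell(h/\ell)^N)$. This is \eqref{bd1} when $N$ is large.

Suppose now that $\rho(t)\ge0$ for all $t$. We integrate \eqref{poly}, with $i=1$, from the boundary. The interval has length $O(h)$, so
\begin{align*}
u(x+te)=\int_{-\rho(t)}^0U_t'(r)\,dr
&=\ell^2\big[P(\hat t,0)-P(\hat t,-\rho(t)/\ell)\big]+O(h\eps)\\
&=\ell^2\big[P(\hat t,0)-P(\hat t,R(\hat t))\big]+O(h\eps+\eps^2).
\end{align*}
The $N$th difference is $O(h\eps+\ell^2(h/\ell)^N)$, which is \eqref{bd2} when $N$ is large.

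Finally, a short segment in $\{|\rho|<2\}$ is moved by the linear map $T_{\rho(x)\nu}$ to one that meets $\Gamma$. This changes $\rho$ by a constant, so \eqref{bd1} holds for all such segments. The last assertion follows from Lemma \ref{march}.
\end{proof}

\section{Optimal regularity}\label{s5}

We now carry the gain of Proposition \ref{bdry} into the continuation region.

\begin{proposition}\label{interior}
Assume \eqref{hyp}, let $s'$ be admissible, and put $s_1=1+s-s/s'$. Then $u_\iota\in\Lip^{\tilde s}(C_\iota)$ for all $\iota\in M$ and all $\tilde s<s_1$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, and take $N\ge\max(1/\eta,s+1)$ large enough for Proposition \ref{bdry}. Let $[x,x+Ne]\subset C_\iota$, with $h=|e|_x$ small, and put
\[
h_1=h^{1-\eta},\qquad \ell=h^{1-2\eta}.
\]
We shall prove that $\delta^N_eu_\iota(x)=O(\ell^{s_1})$. Since $\eta$ is arbitrary, the result then follows from Lemma \ref{march} and Proposition \ref{lip}. Write $\varphi_\jmath(x,e)=\delta^N_eu_\jmath(x)$.

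\smallskip
\emph{Step 1: transport to the boundary.} Let $\tau$ be the first time at which one of the following occurs:
\begin{enumerate}
\item[(a)] $|e_t|_{X_t}\ge h_1$;
\item[(b)] $\alpha$ jumps to a state $\jmath$ with $|\rho_\jmath(X_t)|\le2\ell$;
\item[(c)] $I_t$ meets $D_{\alpha_t}$.
\end{enumerate}
We use \eqref{transport}. By Lemma \ref{flow}(2), case (a) has probability $O(\exp(-ch^{-\eta}))$. Suppose that (c) occurs but (a) and (b) do not. If $\tau$ is not a jump time, then $I_\tau$ lies in the closure of $C_{\alpha_\tau}$ and meets its boundary, so \eqref{bd2} gives the bound $O(h_1^{s_1})$. If $\tau$ is a jump time, then $I_\tau\subset D_{\alpha_\tau}$, because $h_1$ is much smaller than $\ell$, and the difference vanishes. The compensation formula for case (b) now gives
\begin{equation}\label{jump}
\varphi_\iota(x,e)=O(h_1^{s_1})+\EE\int_0^\tau e^{-\Lambda_t}\sum_{\jmath\ne\alpha_t}q_{\alpha_t\jmath}\,\varphi_\jmath(X_t,e_t)\one_{\{|\rho_\jmath(X_t)|\le2\ell\}}\,dt .
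\end{equation}
If $Q=0$, the proof is complete.

Suppose $Q\neq0$, and put $\bar s=\min(s,3)$. Since $s<s'<4$, we have $s_1<\bar s+1$. The trivial bound $\varphi_\jmath=O(h_1^2)$ and Lemma \ref{occ} show only that the last term of \eqref{jump} is $O(\ell^3)$. We shall show that it is $O(\ell^{\bar s+1})$. From now on $\jmath$ is fixed and $|e|_x\le h_1$.

\smallskip
\emph{Step 2: cancellation on averaging over the noise.} Let $\psi$ be a smooth radial probability density supported in the unit ball of $\R^m$, and let $\psi_\ell=\ell^{-m}\psi(\cdot/\ell)$. For any regime $\iota$ define
\[
\mathcal A_\iota\Phi(x,e)=\int\Phi(T^\iota_\xi x,T^\iota_\xi e)\,\psi_\ell(\xi)\,d\xi .
\]
We claim that
\begin{equation}\label{cancel}
\mathcal A_\iota\varphi_\jmath(x,e)=O(\ell^{\bar s})\qquad\text{if }\rho_\jmath(x)=O(\ell).
\end{equation}
This is trivial for $s=2$, so let $s>2$. Choose $x_0\in\Gamma_\jmath$ within $O(\ell)$ of $x$, and let $L=D\rho_\jmath(x_0)$. By \eqref{hyp}, the second derivative of $u_\jmath$ along the flow $T^\jmath_{r\nu_\jmath}$ belongs to $\Lip^{\bar s-2}(C_\jmath)$. By Proposition \ref{bdry}, $\rho_\jmath$ belongs to $\Lip^{\bar s-1}$ near $\Gamma_\jmath$. Integrating twice from $\Gamma_\jmath$, we find a bounded number $w$ such that
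\[
u_\jmath(y)=\rho_\jmath(y)_+^2\big(w+O(\ell^{\bar s-2})\big)=w\,\big(L(y-x_0)\big)_+^2+O(\ell^{\bar s})
\]
for all $y$ within $O(\ell)$ of $x_0$. For $y=T^\iota_\xi(x+te)$, with $|\xi|\le\ell$ and $0\le t\le N$,
\[
L(y-x_0)=L(x-x_0)+tL(e)+p\cdot\xi+O(\ell^2),\qquad p=L(\sigma_\iota x_0)\in\R^m .
\]
The functional $-L$ is positive, $L((\nu_\jmath\cdot\sigma_\jmath)x_0)=-1$, and $\nu_\iota\cdot\sigma_\iota\ge\kappa^{-2}\nu_\jmath\cdot\sigma_\jmath$. Hence $|p|\ge\kappa^{-2}$. The function $\omega(r)=\int(r+p\cdot\xi)_+^2\psi(\xi)\,d\xi$ is therefore smooth, with bounded $N$th derivative, and
\[
\int u_\jmath\big(T^\iota_\xi(x+te)\big)\psi_\ell(\xi)\,d\xi=w\,\ell^2\,\omega\Big(\frac{L(x-x_0)+tL(e)}{\ell}\Big)+O(\ell^{\bar s}).
\]
The $N$th difference in $t$ of the left side is $\mathcal A_\iota\varphi_\jmath(x,e)$. That of the right side is $O(\ell^2(h_1/\ell)^N+\ell^{\bar s})$. Since $(h_1/\ell)^N\le h\le\ell$, claim \eqref{cancel} follows.

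\smallskip
\emph{Step 3: a corrector.} Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $g(x,e)=\chi(\rho_\jmath(x)/\ell)\varphi_\jmath(x,e)$. If $|\rho_\jmath(x)|\ge\ell$, the segment lies in $C_\jmath$ or in $D_\jmath$, so $\varphi_\jmath=O(h_1^s)$ by \eqref{hyp}. Let $\one_*$ be the indicator of $\{|\rho_\jmath|\le C_0\ell\}$, with $C_0$ large. Using \eqref{cancel}, we have
\begin{equation}\label{split}
\varphi_\jmath\one_{\{|\rho_\jmath|\le2\ell\}}=g+O(\ell^{\bar s})\one_*,\qquad \mathcal A_\iota g=O(\ell^{\bar s})\one_* .
\end{equation}
Let $n_\ell$ be the radial solution of $\Delta n_\ell=\delta_0-\psi_\ell$ in $\R^m$ that vanishes for $|\xi|\ge\ell$. Its $L^1$ norm is $O(\ell^2)$. Define
\[
\Phi_\iota(x,e)=q_{\iota\jmath}\int g(T^\iota_\xi x,T^\iota_\xi e)\,n_\ell(\xi)\,d\xi\quad(\iota\ne\jmath),\qquad \Phi_\jmath=0 .
\]
Since $g$ is Lipschitz, $\Phi_\iota$ is $C^2$ in $\xi$, and $\Delta^\iota\Phi_\iota=q_{\iota\jmath}(g-\mathcal A_\iota g)$ for $\iota\ne\jmath$. Also $\Phi_\iota=O(\ell^2h_1^2)$.

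When $(x,e)$ moves in the direction $(b_\iota(x),B_\iota e)$, each point $x+ie$ moves with velocity $b_\iota(x+ie)$. The resulting derivative of $\varphi_\jmath$ is an $N$th difference of the Lipschitz function $Du_\jmath[b_\iota]$, so it is $O(h_1)$. The same holds after applying $T^\iota_\xi$. The cutoff contributes $O(h_1^2/\ell)=O(h_1)$. We may therefore take $\Theta=O(\ell^2h_1)\one_*$ in \eqref{dynkin}. With Lemma \ref{occ}, this gives
\[
\EE\int_0^\tau e^{-\Lambda_t}\one_{\{\alpha_t\ne\jmath\}}\,q_{\alpha_t\jmath}\,(g-\mathcal A_{\alpha_t}g)(X_t,e_t)\,dt=O(\ell^4).
\]
By \eqref{split} and Lemma \ref{occ}, the last term of \eqref{jump} is $O(\ell^{\bar s+1})$. This completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. The stopping time
\[
\tau_*=\inf\{t\ge0:\ G_{\alpha_t}(X_t)\ge1\}
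\]
is optimal in \eqref{OSP}, where each $G_\iota$ is concave, increasing and homogeneous of degree one. Moreover, $V(\iota,\cdot)$ is $C^{1,1}$ on $\X$, and the following hold for each $\iota\in M$.
\begin{enumerate}
\item[\rm(1)] For every $s<3$,
\begin{equation}\label{concl}
G_\iota\in\Lip^s\big(\{\tfrac12<G_\iota<2\}\big),\qquad V(\iota,\cdot)\in\Lip^{s+1}(C_\iota).
\end{equation}
In particular, $\Gamma_\iota=\{G_\iota=1\}$ is a hypersurface of class $C^{2,\gamma}$ for every $\gamma<1$.
\item[\rm(2)] If $Q=0$, then \eqref{concl} holds for every $s<\infty$. Thus $\Gamma_\iota$ is $C^\infty$, and $V(\iota,\cdot)$ is $C^\infty$ in $C_\iota$ up to $\Gamma_\iota$.
\end{enumerate}
The bounds depend only on $s$, $m$, $|M|$, $\kappa$ and finitely many $\kappa_j$.
\end{theorem}

\begin{proof}
The first statements were proved in Section \ref{s3}. Let $s^*\le s_\infty$ be the supremum of those $s$ for which \eqref{hyp} holds, with bounds of the stated kind. Propositions \ref{c11} and \ref{interior} give $s^*>2$.

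Suppose that $s^*<s_\infty$. Fix a non-integer $s'$ with $s^*<s'<\min(s^*+1,s_\infty)$. If $s<s^*$ is close enough to $s^*$, then $s'$ is admissible for $s$, and $1+s-s/s'>s^*$. This contradicts Proposition \ref{interior}. Hence $s^*=s_\infty$.

Proposition \ref{bdry} now gives $\rho_\iota\in\Lip^s(\{|\rho_\iota|<1\})$ for all $s<s_\infty-1$. On $\Gamma_\iota$ we have $D\rho_\iota(x)[x]\le-1/\kappa$, because $\rho_\iota$ is decreasing and $x\ge(\nu_\iota\cdot\sigma_\iota)x/\kappa$. The implicit function theorem, applied to $\rho_\iota(x/G_\iota(x))=0$, gives the claim for $G_\iota$. Finally, $DG_\iota(x)[x]=1$ on $\Gamma_\iota$, so this level set is a hypersurface.
\end{proof}

In particular, the free-boundary problem has a classical solution, even when $E$ is infinite. Write $\sigma^1_\iota,\dots,\sigma^m_\iota$ for the components of $\sigma_\iota$.

\begin{corollary}
The function $V_\iota=V(\iota,\cdot)$ satisfies
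\[
\tfrac12\sum_{i=1}^mD^2V_\iota[\sigma^i_\iota x,\sigma^i_\iota x]+DV_\iota[a_\iota+\beta_\iota x+K_\iota x]+\sum_\jmath q_{\iota\jmath}V_\jmath-\lambda_\iota V_\iota=-H_\iota\qquad\text{in }C_\iota .
\]
On $\Gamma_\iota$ we have $V_\iota=0$ and $DV_\iota=0$, and the limit of the Hessian from $C_\iota$ is
\[
D^2V_\iota=-\frac{2F_\iota}{|DG_\iota[\sigma_\iota x]|^2}\,DG_\iota\otimes DG_\iota .
\]
\end{corollary}

\begin{proof}
The equation is \eqref{sliceeq}, whose derivation applies at every point of $C_\iota$. Since $DV_\iota$ vanishes on $\Gamma_\iota$, the Hessian there is a multiple of $DG_\iota\otimes DG_\iota$. The equation determines the multiple.
\end{proof}

The range of $s$ in Theorem \ref{main}(1) cannot be extended beyond $3$.

\begin{example}\label{ex}
Let $E=M=\{1,2\}$, $m=1$, $a=\beta=k=0$, $\sigma=\sqrt2$, $\lambda=2$, $q_{12}=4$ and $q_{21}=0$. Put $y_1=2x_1+x_2$, $y_2=x_1+2x_2$ and $H_\iota=y_\iota-1$. All our assumptions hold. The process stays on the ray through its starting point.

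Let $x\in\Gamma_\iota$ and $v(t)=u_\iota(tx)$. Then $v$ and $tv'$ are bounded, $v(1)=v'(1)=0$, and
\[
t^2v''-\bar\lambda_\iota v=F_\iota(tx),\qquad 0<t<1 .
\]
For $\iota=2$ we have $\bar\lambda_2=2$. Integrating the equation over $(0,1)$ gives $\int_0^1(ty_2-1)\,dt=0$. Thus $\Gamma_2=\{y_2=2\}$ and $u_2=(2-y_2)_+^2/8$.

For $\iota=1$ we have $\bar\lambda_1=6$. Multiplying by $t$ and integrating gives $\int_0^1tF_1(tx)\,dt=0$, where $F_1(tx)=ty_1-1-\frac12(2-ty_2)_+^2$. Hence $\Gamma_1$ is the curve
\[
y_1=\tfrac32+\tfrac32\,I(y_2),\qquad I(y)=\int_0^1t\,(2-ty)_+^2\,dt=
\begin{cases}2-\frac43y+\frac14y^2,& y\le2,\\[2pt] \frac43\,y^{-2},& y\ge2 .\end{cases}
\]
It crosses $\Gamma_2$ at $x=(2/3,2/3)$. At $y=2$ the function $I$ is $C^2$, but $I'''(2-)=0$ and $I'''(2+)=-1$. So $\Gamma_1$ is not $C^3$.
\end{example}

\begin{remark}
We do not know whether $\Gamma_\iota$ is always $C^{2,1}$, as it is in Example \ref{ex}. We also make no claim when Assumption \ref{A2} fails, in which case the noise may be tangent to the boundary.
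\end{remark}

\section{Quickest real-time detection of a hidden Markovian drift}\label{s6}

In the detection problem of \cite{EM}, the chain that modulates the drift is observed. We now allow the drift to depend also on a process that is not observed.

Let $\theta$ be a change time with $\PP(\theta=0)=p<1$ and $\PP(\theta>t)=(1-p)e^{-\lambda t}$, where $\lambda>0$. At time $\theta$ a Markov jump process $Z$ starts in $E$ with law $\pi$. It jumps from $z$ into $dz'$ at rate $r(z,z')\pi(dz')$, where $r\ge0$ is bounded. We observe $\alpha$ and the $m$-dimensional process
\[
dO_t=\mu_{\alpha_t}(Z_t)\one_{\{t\ge\theta\}}\,dt+dB_t ,
\]
where $B$ is a Brownian motion, and $\alpha$, $\theta$, $Z_{\theta+\cdot}$ and $B$ are independent. The drift $\mu$ is bounded. We assume that for each $\iota$ there is a unit vector $\nu_\iota$ with $\operatorname{ess\,inf}\nu_\iota\cdot\mu_\iota>0$. Given $c_1>0$ and $\gamma\ge0$, we minimize
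\begin{equation}\label{risk}
\mathcal J(\tau)=\PP(\tau<\theta)+c_1\EE\int_0^\tau e^{\gamma(t-\theta)}\one_{\{t\ge\theta\}}\,dt
\end{equation}
over stopping times of $(\alpha,O)$.

For finite $E$ and $r=0$, this model contains the problems of \cite{EP,EMP,EM}. For $r=0$ and general $E$, it describes a drift of unknown size with an arbitrary prior on a compact subset of an open half-space. For $r\neq0$, it describes a hidden Markovian drift. Asymptotic results for problems of the last two types are given in \cite{Be,FT}.

We change measure as in \cite{EM,EP}. Under the reference measure $\PP^0$, the process $O$ is a Brownian motion independent of $(\alpha,\theta,Z)$. Let $\mathcal L_t$ be the Girsanov density of $\PP$ with respect to $\PP^0$ up to time $t$, which equals $1$ before $\theta$. Define $X_t$ by
\[
\ms{\phi X_t}=\frac{e^{\lambda t}}{1-p}\,\EE^0\big[\mathcal L_t\,e^{\gamma(t-\theta)}\phi(Z_t)\one_{\{\theta\le t\}}\,\big|\,\mathcal F^{\alpha,O}_t\big],\qquad\phi\in\B .
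\]
The Zakai equation \cite{BC} shows that $X$ solves \eqref{SDE}, with $W=O$, $X_0=p/(1-p)$ and
\begin{equation}\label{coef}
a=\lambda,\qquad \beta(z)=\lambda+\gamma-\int r(z,z')\pi(dz'),\qquad k(z,z')=r(z',z),\qquad \sigma=\mu .
\end{equation}
We have $\PP(\tau<\theta)=(1-p)\EE^0e^{-\lambda\tau}$. Applying Fubini's theorem to the second term of \eqref{risk}, we obtain
\[
\mathcal J(\tau)=(1-p)\Big(1+c_1\EE^0\int_0^\tau e^{-\lambda t}\big(\ms{X_t}-\lambda/c_1\big)\,dt\Big).
\]
This is \eqref{OSP} with $H(x)=\ms x-\lambda/c_1$, and Assumptions \ref{A1}--\ref{A3} hold with $\varpi=1$. If $p=0$, then $X_t\in\X$ for $t>0$, and we set $G_\iota(0)=0$. Theorem \ref{main} gives the following result.

\begin{corollary}
Let $X$ solve \eqref{SDE} with the coefficients \eqref{coef}, driven by the observations. The risk \eqref{risk} is minimized by
\[
\tau_*=\inf\{t\ge0:\ G_{\alpha_t}(X_t)\ge1\}.
\]
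Each alarm surface $\{G_\iota=1\}$ bounds a convex set and is of class $C^{2,\gamma'}$ for every $\gamma'<1$. If there is no observed environment, the surface is $C^\infty$. These bounds are uniform over all state spaces $E$, priors $\pi$, rates $r$ and drifts $\mu$ that satisfy Assumptions \ref{A1}--\ref{A3} with the same $\kappa$, $m$ and $M$.
\end{corollary}

\begin{thebibliography}{99}\small
\bibitem{AZ} R. Atar and O. Zeitouni, Lyapunov exponents for finite state nonlinear filtering, \emph{SIAM J. Control Optim.} 35 (1997).
\bibitem{BC} A. Bain and D. Crisan, \emph{Fundamentals of Stochastic Filtering}, Springer, 2009.
\bibitem{BW} E. Bayraktar and Y. Wang, On hypoellipticity of degenerate operators in testing and detection problems, arXiv:2510.22150.
\bibitem{Be} M. Beibel, Sequential change-point detection in continuous time when the post-change drift is unknown, \emph{Bernoulli} 3 (1997).
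\bibitem{Bl} I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, \emph{Indiana Univ. Math. J.} 50 (2001).
\bibitem{Bow} D. Bowman, Hypoelliptic regularization in the obstacle problem for the Kolmogorov operator, arXiv:2501.14146.
\bibitem{C77} L. A. Caffarelli, The regularity of free boundaries in higher dimensions, \emph{Acta Math.} 139 (1977).
\bibitem{C98} L. A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier Anal. Appl.} 4 (1998).
\bibitem{DL} T. De Angelis and D. Lamberton, A probabilistic approach to continuous differentiability of optimal stopping boundaries, arXiv:2405.16636.
\bibitem{DP} T. De Angelis and G. Peskir, Global $C^1$ regularity of the value function in optimal stopping problems, \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{DS} T. De Angelis and G. Stabile, On Lipschitz continuous optimal stopping boundaries, \emph{SIAM J. Control Optim.} 57 (2019).
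\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977).
\bibitem{EM} P. Ernst and H. Mei, Exact optimal stopping for multidimensional linear switching diffusions, arXiv:2107.14441.
\bibitem{EMP} P. A. Ernst, H. Mei and G. Peskir, Quickest real-time detection of multiple Brownian drifts, arXiv:2305.05721.
\bibitem{EP} P. A. Ernst and G. Peskir, Quickest real-time detection of a Brownian coordinate drift, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{FFRR} S. Federico, G. Ferrari, F. Riedel and M. R\"ockner, Variational inequalities and smooth-fit principle for singular stochastic control problems in Hilbert spaces, preprint, 2024.
\bibitem{FT} C.-D. Fuh and A. G. Tartakovsky, Asymptotic Bayesian theory of quickest change detection for hidden Markov models, \emph{IEEE Trans. Inform. Theory} 65 (2019).
\bibitem{JKO} J. Jeon, T. Kim and J. Oh, Kolmogorov obstacle problems: Euclidean free boundary regularity under a cone condition, arXiv:2611.09428.
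\bibitem{JS} H. Johnen and K. Scherer, On the equivalence of the $K$-functional and moduli of continuity and some applications, Lecture Notes in Math. 571, Springer, 1977.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 4 (1977).
\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{LS} P. Laurence and S. Salsa, Regularity of the free boundary of an American option on several assets, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{Mo} R. Monneau, Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients, \emph{J. Fourier Anal. Appl.} 15 (2009).
\bibitem{Ni} S. M. Nikol'skii, \emph{Approximation of Functions of Several Variables and Imbedding Theorems}, Springer, 1975.
\bibitem{Ny} K. Nystr\"om, Higher regularity of regular free boundaries for the Kolmogorov obstacle problem, arXiv:2609.29676.
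\bibitem{PS} G. Peskir and A. Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, 2006.
\bibitem{Suss} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978).
\bibitem{ST} A. \'Swi\c{e}ch and E. V. Teixeira, Regularity for obstacle problems in infinite dimensional Hilbert spaces, \emph{Adv. Math.} 220 (2009).
\bibitem{Th} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963).
\end{thebibliography}

\end{document}
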